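# A short proof that the homomorphism threshold of $C_{2k-1}$ is positive and below $\frac1{2k-1}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Wang and Xu proved explicit bounds placing the homomorphism threshold of $C_{2k-1}$, $k\ge3$, strictly between $0$ and $\frac1{2k-1}$. We give short proofs of both bounds, with better constants. The upper bound follows from an extremal choice and one recolouring step. The lower bound is a direct construction. The only result used without proof is the Borsuk–Ulam theorem.

## 1. Introduction

Graphs are finite and simple, and *$H$-free* means having no subgraph isomorphic to $H$. The *homomorphism threshold* $\delta_{\rm hom}(H)$ is the infimum of all $\alpha$ with the following property: for every $\varepsilon>0$ there is $b$ such that every sufficiently large $H$-free graph $G$ with $\delta(G)\ge(\alpha+\varepsilon)|V(G)|$ has a homomorphism to an $H$-free graph on at most $b$ vertices.

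### Known results

Letzter and Snyder [7] proved $\delta_{\rm hom}(C_5)\le\frac15$, and Ebsen and Schacht [4] proved $\delta_{\rm hom}(C_{2k-1})\le\frac1{2k-1}$ for all $k\ge3$. Sankar [10] showed that these thresholds are positive, using a discrete homotopy theory. Wang, Wang and Xu improved both bounds.

**Theorem 1** (Wang–Wang–Xu [11]). *For every $k\ge3$,*
$$
\frac{1}{2\left((k-1)^{4k-5}(2k-1)+\frac{(k-1)^{4k-5}-1}{k-2}\right)}\le\delta_{\rm hom}(C_{2k-1})\le\frac{4(k-1)}{4(k-1)(2k-1)+1}<\frac1{2k-1}.
$$
*Moreover, for every $\varepsilon>0$, every sufficiently large $C_{2k-1}$-free graph $G$ with $\delta(G)\ge\big(\frac{4(k-1)}{4(k-1)(2k-1)+1}+\varepsilon\big)|V(G)|$ has a homomorphism to $K_{2k-2}$.*

The proof in [11] is the only proof of Theorem 1 that we know of. In related work, Bourneuf, Steiner, Thomassé and Wigderson [2] determined several asymmetric homomorphism thresholds. Their Theorem 1.2 implies $\delta_{\rm hom}(C_5)\ge\frac1{15}$, which is much stronger than the case $k=3$ of the lower bounds in [11] and in this paper.

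### What is new

Our main contribution is a simpler proof of all of Theorem 1. It gives the following two stronger statements at no extra cost.

**Theorem 2.** *Let $m\ge5$ be odd, let $c\ge2$ be an integer, and let $\varepsilon>0$. If $n$ is sufficiently large, then every $n$-vertex $C_m$-free graph $G$ with*
$$\delta(G)\ge\Big(\frac{c}{c^2+c+1}+\varepsilon\Big)n$$
*is $c$-colourable.*

**Theorem 3.** *Let $k\ge3$ and $T=(k-1)^{4k-5}+1$. For every positive integer $b$ there are arbitrarily large graphs $G$ with $\delta(G)\ge|V(G)|/(2T)$ that have no odd cycle of length at most $2k-1$ and no homomorphism to a $C_{2k-1}$-free graph on at most $b$ vertices.*

*Deduction of Theorem 1.* Apply Theorem 2 with $m=2k-1$ and $c=m-1$. The graph $K_{m-1}$ is $C_m$-free, and
$$
\frac{c}{c^2+c+1}=\frac1{m+\frac1{m-1}}<\frac1{m+\frac1{2(m-1)}}=\frac{4(k-1)}{4(k-1)(2k-1)+1}<\frac1m.
$$
This gives the upper bound and the homomorphism to $K_{2k-2}$. Theorem 3 gives $\delta_{\rm hom}(C_{2k-1})\ge\frac1{2T}$, and $T<(k-1)^{4k-5}(2k-1)$. ∎

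For example, the bound $\delta_{\rm hom}(C_5)\le\frac8{41}$ improves to $\frac4{21}$. Theorem 2 is sharp for $(m,c)=(5,2)$, as balanced blow-ups of $C_7$ show.

### Comparison and credit

The upper bound in [11] has three stages:

- a bound on common neighbourhoods;
- the deletion of all edges lying in short odd cycles;
- a structural analysis, in seven claims, which builds a permutation of the colours and ends with a parity argument.

We keep a version of the first stage and reprove it as Lemma 4(a). Like [11], we also use the standard colouring from a maximal family of (almost) disjoint neighbourhoods, and we count the vertices that such a family misses. A single exchange step replaces the second and third stages.

The lower bound in [11] quotes three results: the sparse homomorphism theorem of Nešetřil and Zhu, Stiebitz's theorem on generalized Mycielski graphs, and a theorem of Corsini, Picasarri-Arrieta, Pierron, Pirot and Robinson on colouring balls. We quote only the Borsuk–Ulam theorem, to which Stiebitz's theorem alone is equivalent [9]. We need neither Mycielski graphs nor the auxiliary graph of tuples used in [11].

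Two ideas in our construction come from [11]: forcing large chromatic number into a ball of the target, and raising the minimum degree with complete bipartite graphs. Borsuk graphs are due to Erdős and Hajnal [6], and were used for homomorphism thresholds in [2, 10]. Our pigeonhole step is modelled on Tutte's construction [3]. The argument for Lemma 6 is due to Erdős, Faudree, Rousseau and Schelp [5].

## 2. The upper bound

Let $G$ be as in Theorem 2. Write $\delta=\delta(G)$ and put
$$K=m(c+2)+2,\qquad r=n-(c+1)\delta+\binom{c+2}{2}K.$$
For large $n$ we have
$$\delta\ge\frac n{c+2}+K+2\qquad\text{and}\qquad cr<\delta. \tag{1}$$
The first inequality holds because $\frac c{c^2+c+1}\ge\frac1{c+2}$. The second holds because $\delta-cr=(c^2+c+1)\delta-cn-O(1)\ge\varepsilon n-O(1)$.

Call vertices $x,y$ *similar* if $|N(x)\cap N(y)|\ge K$, and *dissimilar* otherwise. Every vertex is similar to itself. A *packing* is a sequence of pairwise dissimilar, and hence distinct, vertices.

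**Lemma 4.**

(a) *Distinct vertices joined by a walk of length $1$ or $3$ are dissimilar.*

(b) *No vertex is similar to both ends of an edge.*

*Proof.* (a) Two such vertices $x,y$ are joined by a path $Q$ of length $\ell\in\{1,3\}$. Suppose they are similar. Then they have a set $S$ of $K-2=m(c+2)$ common neighbours outside $Q$. By (1), the bipartite graph between $S$ and $V(G)\setminus(S\cup V(Q))$ has at least $|S|\frac n{c+2}=mn$ edges.

Repeatedly deleting vertices of degree less than $m$ from this bipartite graph removes fewer than $mn$ edges. So it leaves a nonempty subgraph of minimum degree at least $m$. In this subgraph, greedily choose a path of length $m-2-\ell\ge0$ starting in $S$. Its length is even, so it ends in $S$. Joining its ends to $x$ and $y$ and adding $Q$ gives a $C_m$, a contradiction.

(b) Suppose $s$ is similar to both ends of an edge $xy$. By (a), $x$ and $y$ are dissimilar, so $s\ne y$. For a common neighbour $u$ of $s$ and $x$, the walk $suxy$ now contradicts (a). ∎

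**Lemma 5.** *If $s_1,\dots,s_{c+1}$ is a packing and $X\subseteq V(G)$ satisfies $|X\cap N(s_j)|<K$ for all $j$, then $|X|<r$. In particular, every packing has at most $c+1$ vertices.*

*Proof.* Any two of the $c+2$ sets $X,N(s_1),\dots,N(s_{c+1})$ share fewer than $K$ vertices. Hence $n>|X|+(c+1)\delta-\binom{c+2}2K$, that is, $|X|<r$. If a vertex $s_{c+2}$ extended the packing, then $X=N(s_{c+2})$ would give $\delta<r$, contrary to (1). ∎

**Proof of Theorem 2.** Suppose $\chi(G)>c$. Fix a vertex $s$, and call a vertex *remote* if it is similar to at most $r$ neighbours of $s$. Choose a packing
$$s,y_1,\dots,y_i$$
in which $y_1,\dots,y_i$ are remote and $i\ge0$ is as large as possible. We will add one more remote vertex to it.

Lemma 5 gives $i\le c$, so $ir<\delta$ by (1). Hence some neighbour $a$ of $s$ is dissimilar to all of $y_1,\dots,y_i$. By Lemma 4(a), the sequence $s,a,y_1,\dots,y_i$ is a packing. Extend it to a maximal packing $s_1,\dots,s_t$, where $s_1=s$ and $s_2=a$.

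By maximality, every vertex is similar to some $s_j$. Colour it with the **largest** such $j$. This colouring is proper by Lemma 4(b). Since $\chi(G)>c$, Lemma 5 gives $t=c+1\ge3$.

Some vertex $v$ of colour $3$ has both a neighbour $x$ of colour $1$ and a neighbour $y$ of colour $2$. Otherwise we could recolour each vertex of colour $3$ with $1$ or $2$ and obtain a proper $c$-colouring. We show that $y$ can be added.

*The sequence $s,y_1,\dots,y_i,y$ is a packing.* Since $y$ has colour $2$, it is dissimilar to $s_3,\dots,s_t$, which include $y_1,\dots,y_i$. It is also similar to $a$, and $sa$ is an edge, so it is dissimilar to $s$ by Lemma 4(b).

*The vertex $y$ is remote.* Since $x$ has colour $1$, the sequence $x,s_2,\dots,s_{c+1}$ is a packing. As $s$ is dissimilar to $s_2,\dots,s_{c+1}$, Lemma 5 applies to this packing and the set $X=N(s)\setminus N(x)$. It gives $|X|\le r-1$. Every $u\in N(x)\setminus\{y\}$ is dissimilar to $y$, by Lemma 4(a) applied to the walk $uxvy$. So the neighbours of $s$ that are similar to $y$ all lie in $X\cup\{y\}$, a set of size at most $r$.

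This contradicts the maximality of $i$. ∎

## 3. The lower bound

Throughout this section,
$$h=k-1\ge2,\qquad m=2h+1=2k-1,\qquad D=2m-4=4k-6,$$
so that $T=h^{D+1}+1$. We use the Borsuk–Ulam theorem in its Lusternik–Schnirelmann form [1; 8, Section 2.1]:

> If the sphere $S^{D-1}$ is covered by $D$ closed sets, then one of them contains a pair of antipodal points.

The following lemma will find a copy of $C_m$ in the target.

**Lemma 6.** *If $F$ is $C_m$-free and $z\in V(F)$, then the vertices at distance at most $h$ from $z$ induce a $D$-colourable graph.*

*Proof.* Let $L_i$ be the set of vertices at distance $i$ from $z$. It suffices to colour each $F[L_i]$, $1\le i\le h$, with $m-2$ colours, since we can use one palette for even $i$ and another for odd $i$. Take a breadth-first search tree rooted at $z$. Order $L_i$ from left to right, so that the descendants in $L_i$ of any vertex form an interval.

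Suppose $F[L_i]$ contains an increasing path $v_0<v_1<\dots<v_{m-2}$. Let $w\in L_{i-j}$ be the lowest common ancestor of its vertices, so $1\le j\le h$. Some consecutive vertices $v_a,v_{a+1}$ descend from different children of $w$. Since $1\le m-2j\le m-2$, there is a subpath of length $m-2j$ containing the edge $v_av_{a+1}$. By the interval property, its ends also descend from different children of $w$. The tree path between these ends therefore has length $2j$ and completes a $C_m$, a contradiction.

Now colour each vertex of $L_i$ by the length of a longest increasing path ending there. This is a proper colouring with colours $0,\dots,m-3$. ∎

**Proof of Theorem 3.** We build $G$ in three steps.

*Step 1: a Borsuk graph $B$.* Let $\|\cdot\|$ be the maximum norm on $\mathbb R^D$, let $\Sigma$ be the boundary of the cube $[-\frac h2,\frac h2]^D$, and let $\eta=\frac1{3m}$. Choose a finite set $P\subseteq\Sigma$ such that every point of $\Sigma$ is at distance at most $\eta$ from $P$. Let $B$ be the graph on $P$ in which $p,q$ are adjacent when $\|p+q\|\le2\eta$. It has no loops, since $\|2p\|=h$.

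We claim that $\chi(B)>D$. Given a $D$-colouring of $P$, the closed $\eta$-neighbourhoods of the colour classes cover $\Sigma$. Radial projection identifies $\Sigma$ with $S^{D-1}$ and preserves antipodes, so one of these neighbourhoods contains two points $u,-u\in\Sigma$. Thus there are $p,q$ of the same colour with $\|p-u\|\le\eta$ and $\|q+u\|\le\eta$, and these are adjacent.

*Step 2: a graph $W$.* Take an independent set $Y$ of $b|P|$ vertices. For every injection $f\colon P\to Y$, add a new copy $B_f$ of $B$, and join the copy of each $p\in P$ to $f(p)$ by a path of length $h$ with new internal vertices. We call this path a *leg*. Its vertices have *levels* $0,1,\dots,h$, starting at $B_f$ and ending in $Y$. Those of level less than $h$ have *position* $p$. Let $W$ be the resulting graph.

*Step 3: the graph $G$.* Cut the cube into $h^D$ unit cubes, and assign each point of $P$ to one unit cube containing it, its *cell*. The *type* of a vertex of $W-Y$ is the pair formed by its level and the cell of its position. All vertices of $Y$ share one further type. There are $h\cdot h^D+1=T$ possible types.

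Let $M\ge|V(W)|$ be any integer. Take $T$ disjoint copies of $K_{M,M}$, called *blocks*, one for each type. Identify the vertices of $W$ of each type with distinct vertices on one fixed side of the corresponding block. Let $G$ be the union of $W$ and the blocks. Then $|V(G)|=2TM$ and $\delta(G)\ge M=|V(G)|/(2T)$.

**There is no small $C_m$-free target.** Let $\varphi\colon G\to F$ be a homomorphism with $|V(F)|\le b$. Some $|P|$ vertices of $Y$ have the same image $z$. Choose $f$ mapping $P$ onto these vertices. The legs have length $h$, so $\varphi$ maps $B_f$ into the set of vertices at distance at most $h$ from $z$. Since $\chi(B_f)>D$, Lemma 6 shows that $F$ contains $C_m$.

**There is no short odd cycle.** Suppose $C$ is an odd cycle in $G$ of length at most $m$. The blocks are disjoint and bipartite, so $C$ uses an edge of $W$. Call a maximal run of consecutive block edges of $C$ a *detour*. A detour joins two vertices of $W$ on the same side of one block. It therefore has even length, and its ends have the same type.

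Regard each detour as a single step. Then $C$ becomes a closed sequence $w_0,w_1,\dots,w_\ell=w_0$ of vertices of $W$, in which each step is a detour, a leg edge, or a *$B$-edge* (an edge of some $B_f$). Only leg edges change the level, each by $\pm1$, so their number is even. Hence the number of $B$-edges is odd. In particular, some $w_i$ has level $0$.

*Case 1: some $w_i$ lies in $Y$.* Going from level $0$ to level $h$ and back takes at least $2h=m-1$ leg edges. So $C$ consists of exactly one edge $pq$ of some $B_f$, together with two paths ascending from $p$ and $q$ to the same vertex of $Y$. These paths are the legs at $p$ and $q$. Thus $f(p)=f(q)$, which is impossible because $f$ is injective.

*Case 2: no $w_i$ lies in $Y$.* Let $d$ be the number of detours. Each has length at least $2$ and is followed by an edge of $W$. Hence $3d\le m<3h$, and so $d\le h-1$.

Let $u_i$ be the position of $w_i$, multiplied by $-1$ if the first $i$ steps include an odd number of $B$-edges. Then $u_\ell=-u_0$. The distance $\|u_i-u_{i-1}\|$ is $0$ for a leg edge and at most $2\eta$ for a $B$-edge. For a detour it is at most $1$, because the two positions lie in the same cell. Therefore
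$$h=\|u_\ell-u_0\|\le d+2\eta m\le h-1+\tfrac23,$$
a contradiction. ∎

## References

1. K. Borsuk, Drei Sätze über die $n$-dimensionale euklidische Sphäre, *Fund. Math.* 20 (1933), 177–190.
2. R. Bourneuf, R. Steiner, S. Thomassé and Y. Wigderson, Asymmetric homomorphism thresholds for graphs of large odd girth, arXiv:2609.25390 (2026).
3. B. Descartes (W. T. Tutte), Solution to advanced problem 4526, *Amer. Math. Monthly* 61 (1954), 352.
4. O. Ebsen and M. Schacht, Homomorphism thresholds for odd cycles, *Combinatorica* 40 (2020), 39–62.
5. P. Erdős, R. J. Faudree, C. C. Rousseau and R. H. Schelp, On cycle-complete graph Ramsey numbers, *J. Graph Theory* 2 (1978), 53–64.
6. P. Erdős and A. Hajnal, On chromatic graphs (in Hungarian), *Mat. Lapok* 18 (1967), 1–4.
7. S. Letzter and R. Snyder, The homomorphism threshold of $\{C_3,C_5\}$-free graphs, *J. Graph Theory* 90 (2019), 83–106.
8. J. Matoušek, *Using the Borsuk–Ulam Theorem*, Springer, 2003.
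9. T. Müller and M. Stehlík, Generalised Mycielski graphs and the Borsuk–Ulam theorem, *Electron. J. Combin.* 26 (2019).
10. M. Sankar, Homotopy and the homomorphism threshold of odd cycles, arXiv:2206.07525 (2022).
11. J. Wang, S. Wang and Z. Xu, The homomorphism threshold of odd cycle $C_{2k-1}$ is below $\frac1{2k-1}$, arXiv:2609.20237 (2026).
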